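\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\E{\mathbb E}\def\R{\mathbb R}\def\P{\mathbb P}\def\H{\mathbb H}
\def\cF{\mathcal F}\def\one{\mathbf 1}
\def\bfB{\mathbf B}\def\bfP{\mathbf P}\def\bfQ{\mathbf Q}\def\bfV{\mathbf V}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Lip}{Lip}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{Boug}{Bougerol's theorem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\title{Asymptotic normality in continuously invertible volatility models: a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wintenberger and Cai (2011) stated that the quasi-likelihood estimator of an invertible EGARCH(1,1) model is asymptotically normal whenever its limiting covariance matrix exists. We give a short proof under their hypotheses, without the geometric ergodicity added in the published version. The criterion is expanded at the true parameter only, and the remainder is truncated from above. We also prove their consistency theorem for general continuously invertible models. An example shows that their general normality theorem is false as printed. We prove it under one truncated moment condition, which is weaker than the usual bound on the Hessian.

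\medskip\noindent
{\it AMS classification:} 62F12, 60H25, 62M10.\\
{\it Keywords:} invertibility, exponential GARCH, quasi-likelihood, asymptotic normality, stochastic recurrence equation.
\end{abstract}

\section{Introduction}

The volatility models that descend from Engle \cite{E} and Bollerslev \cite{Bol} are usually fitted by Gaussian quasi-likelihood. For Nelson's EGARCH(1,1) model \cite{N},
\begin{equation}\label{egarch}
X_t=\sigma_tZ_t,\qquad \log\sigma_{t+1}^2=\alpha_0+\beta_0\log\sigma_t^2+\gamma_0Z_t+\delta_0|Z_t|,
\end{equation}
this is hard to justify, because the stochastic recurrence equation (SRE) that recovers the volatility from the data contains an exponential. Straumann and Mikosch \cite{SM} proved consistency when that SRE contracts uniformly over the parameter set. Straumann \cite{S} proved normality when $\beta=0$. Wintenberger and Cai \cite{WC} require contraction only at each parameter separately. Their main application, Theorem 8 of \cite{WC}, asserts asymptotic normality for \eqref{egarch} under the moment condition
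\begin{description}
\item[(MM')] $\E Z_0^4<\infty$ and $\E\big(\beta_0-\tfrac12(\gamma_0Z_0+\delta_0|Z_0|)\big)^2<1$.
\end{description}

The existing arguments expand the score, so they must control the Hessian at parameters other than the true one $\theta_0$, where (MM') gives no direct information. The argument in \cite{WC} uses a theorem on logarithmic moments, SREs for two orders of derivatives, a perturbation theorem for SREs, and an explicit computation of the variance. The published version \cite{W} also assumes that the volatility is geometrically ergodic. Kyriakopoulou \cite{K} works under conditions that give the Hessian an integrable envelope.

We use none of these. We compare two values of the criterion itself. At the estimator we need only a lower bound, so the terms of the remainder may be truncated from above. At the competing point, which is within $O(n^{-1/2})$ of $\theta_0$, the truncation is inactive. It is therefore enough to dominate the truncated remainder. For EGARCH we do so with one inequality for the distance from the filtering error to a tube around zero.

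Our results correspond to those of \cite{WC} as follows. Theorem \ref{th:sc} is their general consistency theorem. Theorems \ref{th:esc} and \ref{th:ean} are their consistency and normality theorems for EGARCH(1,1), the latter with no added hypothesis. Their general normality theorem (Theorem 6), from which they deduce the EGARCH case, cannot be proved as printed: Section \ref{sec:an} gives a counterexample. Theorem \ref{th:an} replaces it, at the price of one further condition. We do not treat volatility forecasting.

Several ingredients are borrowed. The localization in Section \ref{sec:ci} is from \cite{WC}. The consistency proof is the classical one of Wald \cite{Wa} and Pfanzagl \cite{Pf}, applied in this setting in \cite{W,BGKW}. The comparison with the minimizer of a quadratic is standard, see Pollard \cite{Po}. The tube argument is modelled on the shadowing of pseudo-orbits in dynamics, and the Appendix uses the coupling bound of Wu \cite{Wu}. We have not found the truncation condition or the tube estimate in earlier work on these models.

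Section \ref{sec:ci} sets up the model, Section \ref{sec:inf} proves the general theorems, and Section \ref{sec:egarch} treats EGARCH(1,1). The Appendix proves one moment bound and the necessity of (MM').

\section{Continuously invertible volatility models}\label{sec:ci}

\subsection{The general volatility model}

We observe $X_t=\Sigma_t^{1/2}Z_t\in\R^k$, and we write $\cF_t=\sigma(Z_s,\,s\le t)$. The parameter $\theta_0$ lies in a compact set $\Theta\subset\R^p$. Let $(E,d)$ be a complete separable metric space and let the link $\ell$ map $E$ to positive definite matrices. Let $\phi_t:E\times\Theta\to E$ be a continuous map determined, in a time-invariant way, by $X_t$ and a fixed number of earlier observations. Several lags are handled by taking for $E$ a product space. We assume throughout:
\begin{description}
\item[(IN)] The $Z_t$ are iid and $\E Z_0Z_0^T=I$.
\item[(ST)] $\Sigma_t=\ell(G_t)$, where $G_t$ is a time-invariant function of $(Z_{t-1},Z_{t-2},\dots)$ solving $G_{t+1}=\phi_t(G_t,\theta_0)$. Moreover $\E\log^+|X_0|<\infty$.
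\end{description}
All stationary sequences below are shifts of a function of $(Z_t)$, hence ergodic. Note that $\E\log^+\|\Sigma_0\|<\infty$. Indeed, by compactness there is $c>0$ with $\P(|u^TZ_0|>c)>c$ for all unit vectors $u$. Taking for $u$ a top eigenvector of $\Sigma_0$ gives $\E\log^+|X_0|\ge c\,\E\log^+(c\|\Sigma_0\|^{1/2})$.

\subsection{The continuous invertibility}

Starting from any continuous $\hat g_1:\Theta\to E$, define $\hat g_{t+1}(\theta)=\phi_t(\hat g_t(\theta),\theta)$. We use the following result (\cite[Theorem 3.1]{Bou}; see also \cite[Theorem 2.8]{SM}).

\begin{Boug}
Let $(\Psi_t)$ be stationary ergodic Lipschitz self-maps of a complete separable metric space. Suppose that $\log^+\Lip(\Psi_0)$ and $\log^+d(\Psi_0(y),y)$ are integrable for some $y$, and that $\E\log\Lip(\Psi_m\circ\dots\circ\Psi_1)<0$ for some $m\geq1$. Then $y_{t+1}=\Psi_t(y_t)$ has a unique stationary solution, which is a function of $(\Psi_s)_{s<t}$. Every solution on $t\ge1$ approaches it exponentially fast, almost surely.
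\end{Boug}

\begin{description}
\item[(CI)] For some $m\ge1$, the Lipschitz coefficients in $x$ of $\phi_1$ and of $\phi_m\circ\dots\circ\phi_1$ are bounded by continuous random functions $\Lambda(\theta)$ and $\Lambda^{(m)}(\theta)$, with $\E\log\Lambda^{(m)}(\theta)<0$ for each $\theta\in\Theta$. For some $y\in E$, the suprema over $\Theta$ of $\log^+\Lambda$, $\log^+\Lambda^{(m)}$ and $\log^+d(\phi_1(y,\cdot),y)$ are integrable.
\end{description}
The logarithmic moment of $\Lambda$ is implicit in \cite{WC}, where the same theorem is applied.

\begin{Prop}\label{pr:ci}
Under {\bf (CI)} there is a stationary sequence of continuous, $\cF_{t-1}$-measurable functions $g_t:\Theta\to E$ with $g_{t+1}(\theta)=\phi_t(g_t(\theta),\theta)$ and $g_t(\theta_0)=G_t$. Almost surely, $\sup_\Theta d(\hat g_t,g_t)\to0$ exponentially fast.
\end{Prop}

\begin{proof}
By monotone convergence, each $\theta$ has a compact neighborhood $N$ in $\Theta$ with $\E\log\sup_N\Lambda^{(m)}<0$. Apply Bougerol's theorem on $C(N,E)$, and cover $\Theta$ by finitely many such $N$. By uniqueness at each fixed $\theta$, the solutions agree on overlaps and equal $G_t$ at $\theta_0$.
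\end{proof}

\section{Statistical inference under continuous invertibility}\label{sec:inf}

Put
\[
s_t(\theta)=\tfrac12\big(X_t^T\ell(g_t(\theta))^{-1}X_t+\log\det\ell(g_t(\theta))\big),\qquad S_n=\frac1n\sum_{t=1}^ns_t,
\]
and define $\hat s_t$ and $\hat S_n$ in the same way from $\hat g_t$. The estimator $\hat\theta_n$ is any measurable minimizer of $\hat S_n$ on $\Theta$.

\subsection{Strong consistency}

\begin{description}
\item[(IV)] The maps $x\mapsto\ell(x)^{-1}$ and $x\mapsto\log\det\ell(x)$ are Lipschitz, and $\det\ell(g_0(\theta))$ is bounded below on $\Theta$ by a positive constant.
\item[(ID)] $\ell(g_0(\theta))=\Sigma_0$ a.s.\ only if $\theta=\theta_0$.
\end{description}

\begin{Theo}\label{th:sc}
Under {\bf (CI)}, {\bf (IV)} and {\bf (ID)}, $\hat\theta_n\to\theta_0$ almost surely.
\end{Theo}

\begin{proof}
We have $|\hat s_t-s_t|\le C(1+|X_t|^2)\,d(\hat g_t,g_t)$, and $\log^+|X_t|=o(t)$ a.s. By Proposition \ref{pr:ci}, almost surely,
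\begin{equation}\label{init}
n(\hat S_n-S_n)\ \text{ converges uniformly on $\Theta$ to a continuous function.}
\end{equation}
The function $s_0$ is continuous and bounded below by a constant, and $s_0(\theta_0)$ is integrable. If $\nu_i$ are the eigenvalues of $\ell(g_0(\theta))^{-1}\Sigma_0$, then
\[
\E[s_0(\theta)-s_0(\theta_0)\mid\cF_{-1}]=\tfrac12\sum_i(\nu_i-1-\log\nu_i).
\]
So $\E s_0(\theta)>\E s_0(\theta_0)$ for $\theta\ne\theta_0$, by (ID). By monotone convergence such a $\theta$ has a neighborhood $N$ with $\E\inf_Ns_0>\E s_0(\theta_0)$. By the ergodic theorem and \eqref{init}, almost surely $\hat\theta_n\notin N$ for large $n$. Finitely many such $N$ cover the complement of any open ball around $\theta_0$.
\end{proof}

\subsection{Asymptotic normality}\label{sec:an}

\begin{description}
\item[(AV)] $\theta_0$ is interior to $\Theta$, and $\ell(g_0(\cdot))$ has a.s.\ a second-order Taylor expansion at $\theta_0$.
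\end{description}
Then $s_t$ has such an expansion too. We denote its gradient and Hessian at $\theta_0$ by $\nabla s_t$ and $\H s_t$, and we put
\[
r_t(h)=s_t(\theta_0+h)-s_t(\theta_0)-h^T\nabla s_t=\tfrac12h^T\H s_t\,h+o(|h|^2).
\]
\begin{description}
\item[(MM)] $\E|\nabla s_0|^2<\infty$.
\item[(LI)] The partial derivatives of $\ell(g_0(\cdot))$ at $\theta_0$ are linearly independent random matrices.
\item[(TR)] For some $\epsilon>0$, the variable $\kappa_t=\sup_{0<|h|\le\epsilon}|r_t(h)\wedge1|/|h|^2$ is integrable.
\end{description}
Condition (TR) is the one absent from \cite{WC}. By Taylor's formula it holds whenever the Hessian has an integrable envelope near $\theta_0$, as in the GARCH theory of \cite{FZ,SM}. It implies $\|\H s_t\|\le2\kappa_t$, so both $\bfP=\E\,\H s_0$ and $\bfQ=\E\,\nabla s_0\nabla s_0^T$ exist.

\begin{Theo}\label{th:an}
Assume the conditions of Theorem \ref{th:sc}, {\bf (AV)}, {\bf (MM)}, {\bf (LI)} and {\bf (TR)}. Then $\bfP$ is positive definite and $\sqrt n(\hat\theta_n-\theta_0)\stackrel d\to\mathcal N(0,\bfV)$, where $\bfV=\bfP^{-1}\bfQ\bfP^{-1}$.
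\end{Theo}

\begin{proof}
Let $M_i=\Sigma_t^{-1/2}\,\partial_i(\ell\circ g_t)(\theta_0)\,\Sigma_t^{-1/2}$. Differentiation gives
\begin{equation}\label{score}
\nabla_is_t=\tfrac12\Tr\big(M_i(I-Z_tZ_t^T)\big),\qquad \E[\H_{ij}s_t\mid\cF_{t-1}]=\tfrac12\Tr(M_iM_j).
\end{equation}
So $\bfP$ is positive definite by (LI). Also $\xi_n=n^{-1/2}\sum_{t=1}^n\nabla s_t\stackrel d\to\mathcal N(0,\bfQ)$, by the central limit theorem for stationary ergodic square integrable martingale differences \cite{Bi}.

The variable $\sup_{0<|h|\le\rho}|r_0(h)\wedge1-\frac12h^T\H s_0\,h|/|h|^2$ is at most $2\kappa_0$ for $\rho\le\epsilon$, and it tends to $0$ with $\rho$. Hence so does its mean. By the ergodic theorem, for any random $h_n\to0$ in probability,
\begin{equation}\label{quad}
\sum_{t=1}^n\big(r_t(h_n)\wedge1\big)=\tfrac n2\,h_n^T\bfP h_n+n|h_n|^2\,o_\P(1).
\end{equation}
Let $u_n=\sqrt n(\hat\theta_n-\theta_0)$, and let $v_n=-\bfP^{-1}\xi_n$ be the minimizer of $q_n(u)=u^T\xi_n+\frac12u^T\bfP u$. Since $r_t\ge r_t\wedge1$, Theorem \ref{th:sc} and \eqref{quad} give
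\[
n\big(S_n(\hat\theta_n)-S_n(\theta_0)\big)\ge q_n(u_n)-|u_n|^2o_\P(1).
\]
At $h_n=v_n/\sqrt n$ we have $\max_{t\le n}|r_t(h_n)\wedge1|\le|v_n|^2\max_{t\le n}\kappa_t/n=o_\P(1)$, because $\kappa_0$ is integrable. So the truncation is inactive with probability tending to one, and
\[
n\big(S_n(\theta_0+h_n)-S_n(\theta_0)\big)=q_n(v_n)+o_\P(1).
\]
Both $\hat\theta_n$ and $\theta_0+h_n$ tend to $\theta_0$. So \eqref{init} and the minimality of $\hat\theta_n$ give $nS_n(\hat\theta_n)\le nS_n(\theta_0+h_n)+o_\P(1)$. Therefore
\[
\tfrac12(u_n-v_n)^T\bfP(u_n-v_n)=q_n(u_n)-q_n(v_n)\le(1+|u_n|^2)\,o_\P(1).
\]
As $v_n$ is tight, $u_n-v_n\to0$ in probability.
\end{proof}

\begin{ex}[Moments at $\theta_0$ alone do not suffice]
Take standard Gaussian $Z_t$, $\Theta=[-1,1]$, $\theta_0=0$, $E=[-1,\infty)$, $\ell=\exp$, $\hat g_1=0$ and
\[
\phi_t(x,\theta)=\theta+\theta^4\exp(X_t^4).
\]
Then $X_t=Z_t$ and the model is identifiable. The map $\phi_t$ is smooth and does not depend on $x$, and $\sup_\Theta\log^+|\phi_t|$ has all moments. The link, its reciprocal and its logarithm are smooth, and the last two have bounded derivatives on $E$. At $\theta_0$ we have $\nabla g_t=1$, $\nabla s_t=(1-Z_t^2)/2$ and $\H s_t=Z_t^2/2$. Thus all hypotheses of \cite[Theorem 6]{WC} hold, and that theorem predicts the limit $\mathcal N(0,2)$. However, $2\hat s_t\ge\hat g_t$ gives
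\[
\sum_{t=1}^nZ_t^2=2n\hat S_n(0)\ge2n\hat S_n(\hat\theta_n)\ge-n+\hat\theta_n^4\max_{1\le t<n}\exp(Z_t^4).
\]
Almost surely $\max_{1\le t<n}Z_t^2\ge\log n$ for large $n$. Hence $\hat\theta_n^4=O(n^{1-\log n})$, and $\sqrt n\,\hat\theta_n\to0$.
\end{ex}

\section{Application to the EGARCH(1,1) model}\label{sec:egarch}

Let the $Z_t$ be iid, centered, of variance one, and not concentrated on two points. Let $\Theta$ be a compact set of parameters $\theta=(\alpha,\beta,\gamma,\delta)$ with $0\le\beta<1$ and $\delta\ge|\gamma|$. (The last constraint is misprinted as $\gamma\ge|\delta|$ in \cite{WC}; compare \cite{W}.) Put $W_t(\theta)=\gamma Z_t+\delta|Z_t|\ge0$ and $c(\theta)=\alpha/(1-\beta)$. The stationary solution of \eqref{egarch} is
\begin{equation}\label{ma}
G_t=\log\sigma_t^2=c(\theta_0)+\sum_{k\ge1}\beta_0^{k-1}W_{t-k}(\theta_0).
\end{equation}
Here $\ell=\exp$ and
\[
\phi_t(x,\theta)=\alpha+\beta x+(\gamma X_t+\delta|X_t|)e^{-x/2}=\alpha+\beta x+W_t(\theta)e^{(G_t-x)/2}.
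\]
This map preserves $[c(\theta),\infty)$, and as in \cite{WC} the recursion is started in that half-line. On any half-line $[b,\infty)$ its Lipschitz coefficient is at most
\[
\Lambda_t(\theta,b)=\max\big\{\beta,\ \tfrac12W_t(\theta)e^{(G_t-b)/2}-\beta\big\}.
\]
The invertibility condition of \cite{WC} is
\begin{description}
\item[(INV)] $\E\log\Lambda_0(\theta,c(\theta))<0$ for each $\theta\in\Theta$.
\end{description}

From now on $\theta=\theta_0+h$, and
\[
U_t=(1,G_t,Z_t,|Z_t|)^T,\qquad V_t=\beta_0-\tfrac12W_t(\theta_0),\qquad \Delta_t=\Delta_t(h)=g_t(\theta)-G_t.
\]
Subtracting the recursions for $g_t(\theta)$ and $G_t$ gives
\begin{equation}\label{rec}
\Delta_{t+1}=f_t(\Delta_t),\qquad f_t(x)=h^TU_t+\beta x+W_t(\theta)(e^{-x/2}-1).
\end{equation}

\subsection{Strong consistency}

If $\delta_0=0$, the volatility is constant and only $c(\theta_0)$ can be identified, so we exclude that case.

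\begin{Theo}\label{th:esc}
If {\bf (INV)} holds, $\theta_0\in\Theta$ and $\delta_0>0$, then $\hat\theta_n\to\theta_0$ almost surely.
\end{Theo}

\begin{proof}
Take $E=[\min_\Theta c,\infty)$ and replace $\phi_t(x,\theta)$ by $\phi_t(x\vee c(\theta),\theta)$, which does not change the recursion. Then (ST), (IV) and (CI) with $m=1$ hold, since $\E\log^+|X_0|<\infty$ by \eqref{ma}.

As $Z_t$ takes both signs and at least three values, $1$, $Z_t$ and $|Z_t|$ are linearly independent. So $G_t$ is not constant, and it is independent of $Z_t$. Thus
\begin{equation}\label{li}
u^TU_t=0\ \text{ a.s.}\quad\Longrightarrow\quad u=0.
\end{equation}
If $\Delta_0=0$ a.s., then stationarity and \eqref{rec} give $h^TU_0=0$ a.s. This proves (ID), and Theorem \ref{th:sc} applies.
\end{proof}

\subsection{Asymptotic normality}

Assume (MM'). Since $V_t$ is independent of $\cF_{t-1}$ and $\|V_0\|_2<1$, the series
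\[
D_t=\sum_{k\ge1}V_{t-1}\cdots V_{t-k+1}U_{t-k}
\]
converges normally in $L^2$. It solves $D_{t+1}=V_tD_t+U_t$. If $u^TD_0=0$ a.s., then $u^TU_0=0$ a.s. So $\bfB=\E D_0D_0^T$ is invertible by \eqref{li}. Also $\E Z_0^4>1$, as $|Z_0|$ is not constant.

\begin{Theo}\label{th:ean}
If {\bf (INV)} and {\bf (MM')} hold and $\theta_0$ is interior to $\Theta$, then
\[
\sqrt n(\hat\theta_n-\theta_0)\stackrel d\to\mathcal N\big(0,(\E Z_0^4-1)\bfB^{-1}\big).
\]
\end{Theo}

An interior $\theta_0$ has $\beta_0>0$ and $\delta_0>0$. Below, $C$ denotes constants that do not depend on $t$ or $h$. Expanding the exponential in \eqref{rec} gives a constant $C_0$ such that
\begin{equation}\label{taylor}
|f_t(x)-h^TU_t-V_tx|\le C_0(1+|Z_t|)(|h|+|x|)|x|\qquad\text{for }|x|\le1.
\end{equation}
For $0<\epsilon\le1$ put
\[
a_t=|V_t|+2\epsilon C_0(1+|Z_t|),\qquad b=\min_{|h|\le\epsilon}c(\theta)-\epsilon,\qquad\lambda_t=\sup_{|h|\le\epsilon}\Lambda_t(\theta,b).
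\]
Fix $\epsilon$ so small that the ball $|h|\le\epsilon$ lies in $\Theta\cap\{\beta\ge\beta_0/2\}$, that $\E a_0^2<1$, and that $\E\log\lambda_0<0$. This is possible by (MM'), (INV) and monotone convergence. From now on $|h|\le\epsilon$. For $|x|\le\epsilon$ we have two contraction inequalities:
\begin{equation}\label{two}
|f_t(x)|\le a_t|x|+|h||U_t|,\qquad|\Delta_{t+1}-f_t(x)|\le\lambda_t|\Delta_t-x|.
\end{equation}
The first comes from \eqref{taylor}. The second holds because $G_t+\Delta_t$ and $G_t+x$ both lie in $[b,\infty)$.

The first inequality contracts in $L^2$, but only near zero. The second is global, but contracts only on the logarithmic scale. To combine them, put
\[
Y_t=\sum_{k\ge1}a_{t-1}\cdots a_{t-k+1}|U_{t-k}|,\qquad\Pi_{s,t}=\lambda_s\cdots\lambda_{t-1},\qquad J_t=\sum_{s\le t}Y_s^2\,(\Pi_{s,t}\wedge1),
\]
where empty products equal $1$. Then $Y_{t+1}=a_tY_t+|U_t|$ and $Y_t\in L^2$, as for $D_t$. The Appendix shows that $\E J_0<\infty$. Finally, write $\bar\Delta_t=\Delta_t\wedge1$.

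\begin{lem}\label{lem:tube}
There is a stationary, $\cF_{t-1}$-measurable $A_t\in L^2$ such that a.s.\ $|\bar\Delta_t|\le|h|A_t$ for all $|h|\le\epsilon$.
\end{lem}

\begin{proof}
Let $y_t=|h|Y_t$. Define the tube by $I_t=[-y_t,y_t]$ if $y_t\le\epsilon$, and $I_t=\{0\}$ otherwise. Let $e_t$ be the distance from $\Delta_t$ to $I_t$. Applying \eqref{two} at the nearest point $x\in I_t$ gives $|\Delta_{t+1}|\le y_{t+1}+\lambda_te_t$. Hence
\[
e_{t+1}\le\lambda_te_t+y_{t+1}\one_{\{y_{t+1}>\epsilon\}},\qquad\text{and so}\qquad e_t\le\sum_{s\le t}\Pi_{s,t}\,y_s\one_{\{y_s>\epsilon\}}.
\]
The iteration is valid for all $h$ at once. Indeed $\Pi_{s,t}\to0$ a.s.\ as $s\to-\infty$, and $\sup_h|\Delta_s|$ is stationary and finite, so their product tends to $0$ a.s.\ along a subsequence.

For $y>\epsilon$ we have $(\Pi y)\wedge1\le(y/\epsilon)^2(\Pi\wedge1)$. Therefore $e_t\wedge1\le|h|^2J_t/\epsilon^2$. Since $e_t\wedge1$ is at most its square root,
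\[
|\Delta_t|\wedge1\le|h|A_t',\qquad\text{where }A_t'=Y_t+\sqrt{J_t}/\epsilon\in L^2.
\]
It remains to bound the negative part $\Delta_t^-$. Let $\bar\beta=\max_\Theta\beta<1$. Since $e^{-x/2}-1\ge-(|x|\wedge1)$, equation \eqref{rec} gives
\[
\Delta_{t+1}^-\le\bar\beta\Delta_t^-+|h|\big(|U_t|+C|Z_t|A_t'\big).
\]
Iterating as above, we may take $A_t=A_t'+\sum_{k\ge1}\bar\beta^{k-1}(|U_{t-k}|+C|Z_{t-k}|A_{t-k}')$. This is in $L^2$ because $Z_t$ is independent of $A'_t$.
\end{proof}

\begin{lem}\label{lem:exp}
There is a stationary, $\cF_{t-1}$-measurable $K_t\in L^1$ such that a.s.\ $|\bar\Delta_t-h^TD_t|\le|h|^2K_t$ for all $|h|\le\epsilon$. Moreover $g_t$ has a.s.\ a second-order Taylor expansion at $\theta_0$, with gradient $D_t$.
\end{lem}

\begin{proof}
Let $R_t(h)=\bar\Delta_{t+1}-V_t\bar\Delta_t-h^TU_t$. If $|h|(A_t+A_{t+1})<1$, then neither truncation is active and \eqref{taylor} bounds $R_t$. Otherwise $|h|\le|h|^2(A_t+A_{t+1})$, and we bound the three terms of $R_t$ separately. In both cases $|R_t(h)|\le|h|^2L_t$, where
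\[
L_t=C_0(1+|Z_t|)(1+A_t)A_t+(A_t+A_{t+1})(A_{t+1}+|V_t|A_t+|U_t|).
\]
This variable is $\cF_t$-measurable. It is integrable, by the independence of $Z_t$ and $A_t$ and the Cauchy--Schwarz inequality. Since $\E|V_0|<1$, iteration gives
\begin{equation}\label{series}
\bar\Delta_t-h^TD_t=\sum_{k\ge1}V_{t-1}\cdots V_{t-k+1}R_{t-k}(h).
\end{equation}
This proves the first claim, with $K_t=\sum_{k\ge1}|V_{t-1}\cdots V_{t-k+1}|L_{t-k}$.

In particular $\Delta_t=h^TD_t+O(|h|^2)$ a.s.\ as $h\to0$. For small $h$, $R_t(h)$ equals $f_t(\Delta_t)-V_t\Delta_t-h^TU_t$. This is a smooth function of $(h,\Delta_t)$ that vanishes at the origin together with its gradient. So $R_t(h)$ is a quadratic form in $h$ plus $o(|h|^2)$, and that form is also bounded by $|h|^2L_t$. Dominated convergence in the series \eqref{series} gives the expansion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ean}]
We apply Theorem \ref{th:an}. Lemma \ref{lem:exp} gives (AV) and $\nabla s_t=\frac12(1-Z_t^2)D_t$. So (MM) holds with $\bfQ=\frac14(\E Z_0^4-1)\bfB$, and (LI) holds because $\bfB$ is invertible. For (TR), write
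\[
2r_t(h)=\Delta_t+Z_t^2(e^{-\Delta_t}-1)-(1-Z_t^2)h^TD_t.
\]
Since $\Delta_t\ge\bar\Delta_t$ and $e^{-\Delta_t}-1\ge-\bar\Delta_t$,
\[
2r_t(h)\ge(1-Z_t^2)(\bar\Delta_t-h^TD_t)\ge-(1+Z_t^2)K_t|h|^2.
\]
If $|h|A_t<1$, then $|\Delta_t|<1$ and $e^{-\Delta_t}-1\le-\Delta_t+\Delta_t^2$. In this case $2r_t(h)\le(1+Z_t^2)(K_t+A_t^2)|h|^2$. If $|h|A_t\ge1$, then $r_t(h)\wedge1\le|h|^2A_t^2$. Hence
\[
\kappa_t\le(1+Z_t^2)(K_t+A_t^2),
\]
which is integrable by independence. Finally \eqref{score} gives $\bfP=\frac12\bfB$, so $\bfV=(\E Z_0^4-1)\bfB^{-1}$.
\end{proof}

\section*{Appendix: two moment computations}

\subsection*{A. Integrability of $J_0$}

By stationarity, $\E J_0=\sum_{t\ge0}\E[Y_0^2(\Pi_{0,t}\wedge1)]$. Write $W_t=W_t(\theta_0)$ and $3\mu=-\E\log\lambda_0>0$. We have $|\log\lambda_t|\le C|U_t|\in L^4$. Also $\log\lambda_t$ is a function of $(Z_t,G_t)$ that is nondecreasing and $1$-Lipschitz in $G_t$. Indeed, for each $\theta$ the derivative of $\log\Lambda_t(\theta,b)$ in $G_t$ is either $0$ or $w/(2w-2\beta)$, where $w=\frac12W_t(\theta)e^{(G_t-b)/2}>2\beta$.

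Let $\Pi_t'$ be the product $\Pi_{0,t}$ with each $G_j$ replaced by $G_j-\beta_0^j(G_0-c(\theta_0))$. By \eqref{ma} it depends only on $Z_0,\dots,Z_{t-1}$, so it is independent of $Y_0$. With $F=(G_0-c(\theta_0))/(1-\beta_0)\ge0$ we have $\Pi_t'\le\Pi_{0,t}\le e^F\Pi_t'$. Hence
\[
\Pi_{0,t}\wedge1\le e^{-\mu t}+\one_{\{F>\mu t\}}+\one_{\{\log\Pi_t'>-2\mu t\}}.
\]
It therefore suffices to show that $\E[Y_0^2F]$ and $\sum_t\P(\log\Pi_{0,t}>-2\mu t)$ are finite.

For the first, independence and finite third moments give
\[
\E\big[W_{-l}\,a_{-1}^2\cdots a_{-k+1}^2|U_{-k}|^2\big]\le C(\E a_0^2)^k\qquad(k,l\ge1),
\]
because $W_{-l}$ is grouped with $a_{-l}^2$ if $l<k$, and with $|U_{-k}|^2$ otherwise. Minkowski's inequality in $L^2(W_{-l}\,d\P)$ then bounds $\E[W_{-l}Y_0^2]$ uniformly in $l$. By \eqref{ma}, $\E[Y_0^2F]<\infty$.

For the second, write $\log\lambda_j+3\mu=\sum_{k\ge0}\eta_{j,k}$, where
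\[
\eta_{j,k}=\E[\log\lambda_j\mid\cF_{j-k}]-\E[\log\lambda_j\mid\cF_{j-k-1}].
\]
For $k\ge1$, replacing $Z_{j-k}$ by an independent copy changes $G_j$, hence $\log\lambda_j$, by at most $2\beta_0^{k-1}\|W_0\|_4$ in $L^4$. So $\|\eta_{j,k}\|_4\le C\beta_0^k$ for all $k\ge0$. For fixed $k$, the $\eta_{j,k}$ are martingale differences in $j$, so Burkholder's inequality $\|\sum_j\eta_{j,k}\|_4^2\le C\sum_j\|\eta_{j,k}\|_4^2$ applies. Summing over $k$ gives $\|\log\Pi_{0,t}+3\mu t\|_4\le C\sqrt t$. By Markov's inequality, $\P(\log\Pi_{0,t}>-2\mu t)\le Ct^{-2}$. \qed

\subsection*{B. Condition (MM') is necessary for (MM)}

Let $\theta_0$ be interior, and suppose that the score at $\theta_0$ exists and is square integrable. By \eqref{rec}, $\zeta_t=\partial_\alpha g_t(\theta_0)$ satisfies $\zeta_{t+1}=1+V_t\zeta_t$, so it does not vanish identically. The first coordinate of the score is $\frac12(1-Z_t^2)\zeta_t$, a product of independent nonzero factors. Hence $\E Z_0^4<\infty$ and $\E\zeta_0^2<\infty$. Taking means in the recursion shows that $\E\zeta_0\ne0$. Taking variances gives
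\[
(1-\E V_0^2)\Var\zeta_0=(\E\zeta_0)^2\Var V_0>0,
\]
so $\E V_0^2<1$. \qed

\begin{thebibliography}{99}\small
\bibitem{Bi} P. Billingsley. The Lindeberg--L\'evy theorem for martingales. {\it Proc. Amer. Math. Soc.} 12 (1961), 788--792.
\bibitem{BGKW} F. Blasques, P. Gorgi, S. J. Koopman and O. Wintenberger. Feasible invertibility conditions and maximum likelihood estimation for observation-driven models. {\it Electron. J. Stat.} 12 (2018), 1019--1052.
\bibitem{Bol} T. Bollerslev. Generalized autoregressive conditional heteroskedasticity. {\it J. Econometrics} 31 (1986), 307--327.
\bibitem{Bou} P. Bougerol. Kalman filtering with random coefficients and contractions. {\it SIAM J. Control Optim.} 31 (1993), 942--959.
\bibitem{E} R. F. Engle. Autoregressive conditional heteroscedasticity with estimates of the variance of United Kingdom inflation. {\it Econometrica} 50 (1982), 987--1007.
\bibitem{FZ} C. Francq and J.-M. Zako\"ian. Maximum likelihood estimation of pure GARCH and ARMA-GARCH processes. {\it Bernoulli} 10 (2004), 605--637.
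\bibitem{K} D. Kyriakopoulou. Asymptotic normality of the QML estimator of the EGARCH(1,1) model. Working paper, 2015.
\bibitem{N} D. B. Nelson. Conditional heteroskedasticity in asset returns: a new approach. {\it Econometrica} 59 (1991), 347--370.
\bibitem{Pf} J. Pfanzagl. On the measurability and consistency of minimum contrast estimates. {\it Metrika} 14 (1969), 249--272.
\bibitem{Po} D. Pollard. New ways to prove central limit theorems. {\it Econometric Theory} 1 (1985), 295--313.
\bibitem{S} D. Straumann. {\it Estimation in Conditionally Heteroscedastic Time Series Models.} Lecture Notes in Statistics 181, Springer, 2005.
\bibitem{SM} D. Straumann and T. Mikosch. Quasi-maximum-likelihood estimation in conditionally heteroscedastic time series: a stochastic recurrence equations approach. {\it Ann. Statist.} 34 (2006), 2449--2495.
\bibitem{Wa} A. Wald. Note on the consistency of the maximum likelihood estimate. {\it Ann. Math. Statist.} 20 (1949), 595--601.
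\bibitem{W} O. Wintenberger. Continuous invertibility and stable QML estimation of the EGARCH(1,1) model. {\it Scand. J. Stat.} 40 (2013), 846--867; arXiv:1211.3292.
\bibitem{WC} O. Wintenberger and S. Cai. Parametric inference and forecasting for continuously invertible volatility models. arXiv:1106.4983, 2011.
\bibitem{Wu} W. B. Wu. Nonlinear system theory: another look at dependence. {\it Proc. Natl. Acad. Sci. USA} 102 (2005), 14150--14154.
\end{thebibliography}

\end{document}
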